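\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{{\cal L}}
\newcommand{\AAA}{{\cal A}}
\begin{document}

\title{Multi-Phase Solutions and Classification of Traveling Waves\\
in a Delayed Car-Following Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all traveling waves that obey the Whitham condition in the delayed
car-following model with a hyperbolic tangent velocity function on a circuit.
The number $N$ of cars, the density and the time lag are arbitrary. The waves
fill tori, are given by Riemann theta functions, and are labeled by strictly
concave lattice polygons. The known elliptic multi-bunch solutions exhaust the
waves at all densities if and only if the lag does not exceed an explicit
threshold, which tends to $7.7897\ldots$ times the critical lag as
$N\to\infty$. For large lag $\tau$, every genus up to $N-1$ occurs and the
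number of families grows like $\tau^{N-1}$. At the central density we also
determine the largest genus on a long circuit, for every lag.
\end{abstract}
\maketitle

\section{Introduction}

A delay in the response of drivers can turn uniform traffic into a train of
jams. A simple model of this effect is \cite{Newell,Whitham}
\begin{equation}
\dot x_n(t+\tau)=V(\Delta x_n(t)),\qquad
V(\Delta x)=\xi+\eta\tanh\frac{\Delta x-\rho}{2\sigma},
\label{model}
\end{equation}
where $\Delta x_n=x_{n-1}-x_n$ and $\tau,\eta,\sigma>0$. The velocity function
is that of the optimal velocity model \cite{Bando}. We put $N\ge2$ cars on a
circuit with mean headway $h$, so that $x_{n+N}=x_n-Nh$.

For an exponential $V$, Whitham \cite{Whitham} found elliptic waves in which
each driver repeats the motion of the preceding one after a time $2\tau$. This
property is called the Whitham condition. For the function in (\ref{model}),
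such waves were found by Igarashi, Itoh and Nakanishi \cite{IIN} and by Hasebe,
Nakayama and Sugiyama \cite{HNS}. Up to translations they read
\begin{equation}
x_n(t)=Ct-nh+\sigma\ln
\frac{\vartheta_0(\beta(t/\tau-2n)+\delta)}
     {\vartheta_0(\beta(t/\tau-2n)-\delta)} .
\label{elliptic}
\end{equation}
Nakanishi \cite{Nakanishi} determined which of them, with
$\beta=n_{\rm b}/2N$ and $0<n_{\rm b}<N$, fit a given circuit. He obtained a
finite list of multi-bunch solutions, whose bunch numbers $n_{\rm b}$ satisfy
\begin{equation}
\frac{2\pi\beta}{\sin2\pi\beta}<T,\qquad
T\equiv\frac{\tau}{\tau_c},\qquad \tau_c\equiv\frac{\sigma}{\eta}.
\label{oldbound}
\end{equation}
Later work treated the subcritical bifurcation of the one-bunch solution
\cite{bifur}, exact shocks \cite{TK} and discretizations \cite{MK}. For the
second order optimal velocity model, stop-and-go waves have recently been
constructed rigorously \cite{IM}. The exact solutions of (\ref{model}) in these
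works come from an ansatz, which cannot show whether other waves exist. The
authors of Ref.~\cite{HNS} expected further solutions, and noticed that the
profile equation is a reduction of an integrable lattice.

Here we use that lattice to find \emph{all} waves that satisfy the Whitham
condition. This decides exactly when Nakanishi's list is complete. It also
yields solutions of every genus $g\le N-1$. For $g\ge2$ they form continuous
families even when $N$, $h$ and $\tau$ are fixed.

We rely on the classical theory of periodic Jacobi matrices
\cite{Teschl,Simon,BGHT}. The main step beyond it is a global parametrization
of spectra by wave numbers and frequencies. Local statements of this type are
known for the Korteweg-de~Vries equation from the work of Krichever and of
Bikbaev and Kuksin \cite{BK}, with a global one in genus one \cite{Bikbaev}.
Time-periodic Toda waves with several small gaps were parametrized in
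Ref.~\cite{DKV}. Our infinitesimal argument uses the technique of
period-preserving deformations \cite{BK,GS,DS}. We add the monotonicity and
compactness estimates that make it global and identify the range.

Section II states the classification, and Section III derives it. Section IV
gives the thresholds and counts the solutions, and Section V is a summary.
Appendix A lists the facts quoted from the literature. Appendices B and C prove
the parametrization and the theta function formula.

\section{Traveling waves in a circuit}

By a \emph{wave} we mean a solution of (\ref{model}) on the circuit that
satisfies the Whitham condition,
\begin{equation}
\Delta x_n(t)=\rho+2\sigma\,y(t/\tau-2n).
\end{equation}
Waves with the same profile $y$ differ by a constant displacement, and we
identify them. As in Ref.~\cite{Nakanishi}, no sign condition is put on the
headways. With $w=\tanh y$, the profile obeys
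\begin{equation}
y'(s)=\frac T2\,[w(s+1)-w(s-1)],\qquad y(s+2N)=y(s),
\label{profile}
\end{equation}
and its mean value is $\bar y=(h-\rho)/2\sigma$. Conversely, (\ref{profile})
makes $\sum_{n=1}^N y(s-2n)$ constant. Every solution with mean $\bar y$
therefore gives a wave, after one integration for $x_0$. We also write
\begin{equation}
T_h\equiv2\tau V'(h)=T\,{\rm sech}^2\bar y .
\end{equation}

The elliptic modulus in (\ref{elliptic}) will be replaced by a \emph{band set}
$S$. This is a union of $g+1$ disjoint closed intervals with end points
$0=e_0<e_1<\dots<e_{2g+1}=W$. We call $g$ the genus. The bands
$B_0,\dots,B_g$ are numbered from right to left, and gap $l$ lies between $B_l$
and $B_{l-1}$.

Let $R(E)=\prod_i(E-e_i)$, with $\sqrt R\sim E^{g+1}$ at infinity. On the closed
upper half plane put
\begin{equation}
\gamma(E)=\int_W^E\frac{P\,dE}{\sqrt R},\qquad
\psi(E)=\int_W^E\frac{Q\,dE}{\sqrt R}.
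\end{equation}
Here $P$ and $Q$ are the monic polynomials of degrees $g$ and $g+1$ for which
both integrals over every gap vanish and $Q/\sqrt R=1+O(E^{-2})$. These linear
conditions have a unique solution, because a nonzero real polynomial with
vanishing gap integrals changes sign in each gap. In particular $P$ has exactly
one zero $\lambda_l$ in gap $l$.

Both $\gamma$ and $\psi$ are purely imaginary on $S$. Put $v=Q/P$, and
$d\mu=|P|\,dE/(\pi\sqrt{|R|})$ on $S$. Cauchy's formula gives $\mu(S)=1$,
$\int v\,d\mu=0$ and
\begin{equation}
\gamma=-\ln\Lambda+\int\ln(E-E')\,d\mu(E'),\qquad
\psi=E+{\rm const}+\int\ln(E-E')\,v(E')\,d\mu(E').
\label{pot}
\end{equation}
Thus $\mu$ is the equilibrium measure of $S$, the constant $\Lambda$ is its
capacity, and $G_S={\rm Re}\,\gamma$ is its Green function. For real $E$ let
\begin{equation}
k(E)={\rm Im}\,\gamma=\pi\int_E^\infty d\mu,\qquad
\omega(E)={\rm Im}\,\psi=\pi\int_E^\infty v\,d\mu .
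\label{komega}
\end{equation}
They take constant values $k_l,\omega_l$ on gap $l$. The \emph{polygon}
$\Gamma(S)$ is the broken line through
\begin{equation}
(0,0),\ (k_1,\omega_1),\ \dots,\ (k_g,\omega_g),\ (\pi,0),
\qquad 0<k_1<\dots<k_g<\pi .
\end{equation}
Let ${\cal C}_g$ be the set of all broken lines of this form whose slopes
strictly decrease. The following is proved in Appendix B.

\medskip\noindent
{\bf Parametrization.} \emph{Let $g\ge1$. Then $\Gamma(S)\in{\cal C}_g$.
Conversely, each $\Gamma\in{\cal C}_g$ has a threshold $T_*(\Gamma)>0$ such that
a band set with polygon $\Gamma$ and right end $W$ exists if and only if
$W>2T_*(\Gamma)$. This set $S(\Gamma,W)$ is unique and depends smoothly on
$(\Gamma,W)$. The threshold is homogeneous of degree one in
$(\omega_1,\dots,\omega_g)$, the sets $\{\Gamma:T_*(\Gamma)<T\}$ are open, and
\begin{equation}
T_*(\Gamma)\ge\max_l\frac{\omega_l}{\sin k_l},
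\label{Tstar}
\end{equation}
with equality for $g=1$.}
\medskip

We call $\Gamma\in{\cal C}_g$ \emph{admissible} if there are integers $n_l,m_l$
with
\begin{equation}
k_l=\frac{\pi n_l}{N},\qquad \omega_l=k_l+2\pi m_l\qquad(l=1,\dots,g).
\label{adm}
\end{equation}
In other words, the integer points $(0,0)$, $(n_l,\,n_l+2Nm_l)$, $(N,0)$ are the
vertices of a strictly concave polygon. It follows that $g\le N-1$. Concavity
gives $\omega_l>0$, so $m_l\ge0$. We can now state the main result.

\medskip\noindent
{\bf Classification.} \emph{For any $N$, $T$ and $h$, the nonuniform waves form
a disjoint union of tori. There is exactly one torus, of dimension $g$, for each
admissible $\Gamma\in{\cal C}_g$, $g\ge1$, and each root $W$ of
\begin{equation}
\sigma\,G_{S(\Gamma,W)}(2T)=|h-\rho|,\qquad 2T_*(\Gamma)<W\le2T .
\label{root}
\end{equation}
The waves on this torus are
\begin{equation}
x_n(t)=Ct-nh+\sigma\ln
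\frac{\theta({\bf z}_0+\boldsymbol\beta\,(t/\tau-2n)+\boldsymbol\delta)}
     {\theta({\bf z}_0+\boldsymbol\beta\,(t/\tau-2n)-\boldsymbol\delta)},
\qquad \beta_l=\frac{n_l}{2N}+m_l ,
\label{theta}
\end{equation}
with arbitrary ${\bf z}_0\in\mathbb R^g/\mathbb Z^g$. Here $\theta$ is the
Riemann theta function of the surface of $\sqrt R$, and the real constants $C$
and $\boldsymbol\delta$ are given in (\ref{const}).}

\emph{Equation (\ref{root}) has a root whenever $T_h>T_*(\Gamma)$, and none when
$T\le T_*(\Gamma)$. At the central density, $h=\rho$, each admissible polygon
with $T_*(\Gamma)<T$ carries exactly one torus.}

\section{Construction of the multi-phase solutions}

We first turn (\ref{profile}) into a finite system of ordinary differential
equations. The functions $w_j(s)=w(s+j)$, $j\in\mathbb Z/2N\mathbb Z$, satisfy
\begin{equation}
w_j'=\frac T2(1-w_j^2)(w_{j+1}-w_{j-1}),\qquad |w_j|<1.
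\label{schur}
\end{equation}
The solutions of (\ref{schur}) exist for all $s$, since
$y_j={\rm artanh}\,w_j$ has a bounded derivative. They conserve the mean
$\bar y$ of the $y_j$. By uniqueness, a solution comes from a profile if and
only if
\begin{equation}
w_j(1)=w_{j+1}(0)\quad\mbox{for all }j.
\label{twist}
\end{equation}

The discrete Miura transformation (see Ref.~\cite{Wadati}) takes (\ref{schur})
to the Volterra lattice:
\begin{equation}
u_j=\frac T2(1+w_j)(1-w_{j+1}),\qquad u_j'=u_j(u_{j+1}-u_{j-1}).
\label{miura}
\end{equation}
Put $a_j=\sqrt{u_j}$ and
\begin{equation}
(\LL\phi)_j=a_j\phi_{j+1}+a_{j-1}\phi_{j-1},\qquad
(\AAA\phi)_j=\tfrac12(a_ja_{j+1}\phi_{j+2}-a_{j-1}a_{j-2}\phi_{j-2}).
\end{equation}
The Volterra lattice is then $\LL'=[\AAA,\LL]$. The spectrum $\Sigma$ of $\LL$
on $\ell^2(\mathbb Z)$ is conserved and is symmetric about $0$.

To invert (\ref{miura}), let $\zeta=\sqrt{2T}$. Given $w$, define a positive
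sequence $\phi$, up to a factor, by the first of the relations
\begin{equation}
\frac{a_j\phi_{j+1}}{\phi_j}=\frac\zeta2(1+w_j),\qquad
\frac{a_{j-1}\phi_{j-1}}{\phi_j}=\frac\zeta2(1-w_j).
\label{ricc}
\end{equation}
The second is then equivalent to the definition of $u_{j-1}$. Their sum is
$\LL\phi=\zeta\phi$. Their quotient, multiplied over a period, gives
$\phi_{j+2N}=e^{2N\bar y}\phi_j$. Conversely, a positive solution with this
multiplier defines $w$ through (\ref{ricc}). By fact (a) of Appendix A, the map
$w\mapsto u$ at fixed $\bar y$ is therefore a homeomorphism onto the set of
positive $2N$-periodic sequences with
\begin{equation}
\sqrt{2T}\ge\max\Sigma,\qquad G_\Sigma(\sqrt{2T})=|\bar y| .
\label{range}
\end{equation}
It commutes with the flows and with the shift. Hence (\ref{twist}) is equivalent
to $u_j(1)=u_{j+1}(0)$.

Suppose that this condition holds. The product $\prod_ju_{2j}$ is conserved, so
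it equals $\prod_ju_{2j+1}$. The solution $\phi^0$ of $\LL\phi^0=0$ that lives
on the even sites satisfies
\begin{equation}
\phi^0_{j+2}=-(a_j/a_{j+1})\,\phi^0_j ,
\label{zero}
\end{equation}
so it has multiplier $(-1)^N$, and $0\in\Sigma$. Thus
$\Sigma=\{\zeta:\zeta^2\in S\}$ for a band set $S$, and we need only consider
spectra of this form.

Such a $\Sigma$ has $2g$ gaps, in mirror pairs. Its Abelian integrals, in the
notation of Appendix A, are the continuations of $\frac12\gamma(\zeta^2)$ and
$\psi(\zeta^2)$. Its central band has equilibrium mass $\mu(B_g)$, and the other
bands have masses $\mu(B_l)/2$. By fact (a), $\Sigma$ is the spectrum of a
$2N$-periodic Jacobi matrix exactly when all $k_l\in(\pi/N)\mathbb Z$.

We need the matrices with zero diagonal. Let $U={\rm diag}((-1)^j)$. The
involution $J\mapsto-UJU$ reverses the sign of the diagonal. It reflects each
Dirichlet eigenvalue into the mirror gap and keeps the half line to which it
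belongs. No gap is its own mirror image. By fact (b), the matrices with spectrum
$\Sigma$ and zero diagonal therefore form a torus of dimension $g$, with the
Dirichlet data in the positive gaps as coordinates.

By fact (c) with $d=2$, a shift by $j$ sites and a flow for time $s$ add
$(jk_l+s\omega_l)/2\pi$ to the phase of the $l$th positive gap. They add the
opposite amount, modulo one, to the phase of its mirror image. Hence
(\ref{twist}) holds on the whole torus if
$\omega_l-k_l\in2\pi\mathbb Z$ for all $l$, and nowhere on it otherwise.

We have found exactly the conditions (\ref{adm}). Moreover, (\ref{range}) reads
$W\le2T$ and $G_S(2T)=2|\bar y|$. The case $g=0$ is the uniform flow. For
$g\ge1$, the parametrization replaces $S$ by the pair $(\Gamma,W)$ and gives
(\ref{root}). A wave determines $S$, so the tori are disjoint. Formula
(\ref{theta}) is derived in Appendix C.

It remains to solve (\ref{root}). Its range of $W$ is empty if $T\le T_*$.
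Otherwise its left side is continuous in $W$ and vanishes only at $W=2T$. This
proves the statement for $h=\rho$. For general $h$, the inclusion
$S\subset[0,W]$ gives
\begin{equation}
G_S(2T)\ge G_{[0,W]}(2T)=2\,{\rm arccosh}\sqrt{2T/W}.
\end{equation}
The right side equals $2|\bar y|$ at $W=2T_h$. If $T_h>T_*$, there is thus a
root in $[2T_h,2T]$. This completes the classification.

\section{Thresholds and number of solutions}

By (\ref{Tstar}) and (\ref{root}), every vertex of a polygon that carries a wave
satisfies
\begin{equation}
k_l+2\pi m_l<T\sin k_l .
\label{below}
\end{equation}
The vertices lie on the parallel lines $\omega=k+2\pi m$, $m\ge0$. A line
contains at most two vertices of a strictly concave polygon. On the line $m=0$,
one of the two is the origin. These remarks have three consequences.

\subsection{Completeness of the multi-bunch solutions}

\emph{The multi-bunch solutions (\ref{elliptic}), with $0<n_{\rm b}<N$, are the
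only nonuniform waves at every density if and only if}
\begin{equation}
\frac{\tau}{\tau_c}\le T^{(N)}\equiv
\min_{0<n<N}\frac{2\pi+\pi n/N}{\sin(\pi n/N)} .
\label{TN}
\end{equation}

Indeed, if $T\le T^{(N)}$, then (\ref{below}) forces all $m_l=0$, so $g=1$. In
genus one $\theta(z)=\vartheta_0(z+\frac12)$, and (\ref{theta}) is a time
translate of (\ref{elliptic}) with $n_{\rm b}=n_1$. The condition $T_*<T$
becomes Nakanishi's bound (\ref{oldbound}).

If $T>T^{(N)}$, take $g=1$, $m_1=1$, and for $n_1$ the minimizer in (\ref{TN}).
Then $T_*=T^{(N)}$, so there is a wave at $h=\rho$. Its velocity has the period
$\tau/\beta_1<\tau$. The velocity in a multi-bunch solution has least period
$\tau/\beta>2\tau$, because its poles of positive residue form a single coset of
the period lattice. So this wave is not in the list.

The numbers $T^{(N)}$ are bounded below by, and converge to,
\begin{equation}
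T^{(\infty)}=\min_{0<k<\pi}\frac{2\pi+k}{\sin k}=7.7897\ldots
\end{equation}
In particular the list is complete at the value $T\simeq1.16$ studied in
Ref.~\cite{Nakanishi}.

\subsection{Long circuits}

For $T>1$, let $M(T)$ be the number of integers $m\ge1$ with
\begin{equation}
2\pi m<\max_{0<k<\pi}(T\sin k-k)=\sqrt{T^2-1}-\arccos(1/T).
\end{equation}
\emph{Every wave has $g\le2M(T)+1$, and at most $N^{2M(T)+1}$ polygons carry
waves. If $T_h>1$ and $1\le g\le2M(T_h)+1$, then for all large $N$ at least
$cN^g$ polygons of genus $g$ carry waves, with $c>0$ independent of $N$. At
$h=\rho$, the largest genus on a long circuit is therefore exactly $2M(T)+1$.}

The upper bounds follow because only the lines $0\le m\le M(T)$ are available.
The line $m=0$ allows at most one vertex besides the origin, hence at most $N$
choices. Each other line allows at most two vertices and $N^2$ choices.

For the lower bound, start from the interval $[0,2T_h]$, on which
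$E=T_h(1+\cos k)$ and $\omega=T_h\sin k$. The strictly concave function
$T_h\sin k-k$ crosses the levels $2\pi m$, $m\ge0$, transversally at
$2M(T_h)+1$ points of $(0,\pi)$. Choose $g$ of them, with levels $2\pi m_l$, and
take small disjoint closed intervals around the corresponding values of $E$.

Open $g$ gaps of length $\epsilon$, with one center in each of these intervals.
As $\epsilon\to0$, the quantities $\omega_l-k_l-2\pi m_l$ converge to their
values without gaps, uniformly in the centers (Appendix B\,4). For small
$\epsilon$, the $l$th quantity thus has opposite signs on the $l$th pair of
faces of the box of centers. By the Poincar\'e--Miranda theorem, all of them
vanish at some point of the box.

The resulting polygon has its vertices on the required lines, and it has
$T_*<T_h$. Both strict concavity and this inequality survive small displacements
of the vertices along the lines. For large $N$, at least $cN^g$ of the displaced
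polygons have all $k_l\in(\pi/N)\mathbb Z$. Each of them carries a wave.

\subsection{Large time lag}

\emph{Fix $N$ and $h$. Every admissible polygon carries a wave once $T$ is large
enough, and every genus $1\le g\le N-1$ occurs. As $T\to\infty$, the number of
polygons that carry waves lies between two positive multiples of $T^{N-1}$.}

The first claim holds because $T_h\to\infty$. By (\ref{below}), the number of
polygons is at most $(2+T/2\pi)^{N-1}$. For the lower bound take $g=N-1$ and
$k_l=\pi l/N$. The vectors $(\omega_l)$ with $T_*<1$ form an open set, which is
nonempty by homogeneity and so contains a cube. The dilation of this cube by
$T_h$ contains at least $cT^{N-1}$ points of $(k_l)+2\pi\mathbb Z^{N-1}$, and
each of them carries a wave. Deleting vertices preserves admissibility, which
gives the lower genera.

The smallest circuit with $g=2$ has three cars. An example is the integer
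polygon $(0,0)$, $(1,7)$, $(2,8)$, $(3,0)$, for which
$\boldsymbol\beta=(7/6,\,4/3)$. Time translation moves a wave only along a
circle. A torus with $g\ge2$ thus contains a continuum of waves that are not
translates of each other.

\section{Summary and Discussions}

The waves of (\ref{model}) under the Whitham condition are described by a
concave lattice polygon, a root of the scalar equation (\ref{root}), and $g$
free phases. Nakanishi's multi-bunch solutions belong to the polygons with one
vertex and $m_1=0$. They are the only nonuniform waves up to the sharp threshold
(\ref{TN}). Beyond it, the set of waves is larger and need not be finite up to
translations.

The argument also covers the exponential model of Newell and Whitham,
$V=V_0-V_1e^{-b\Delta x}$ with $V_1,b>0$. There $u=\tau V'(\Delta x)$ itself
satisfies $u'(s)=u(s)[u(s+1)-u(s-1)]$. Its geometric mean is $\tau V'(h)$, and
by fact (a) this equals $\Lambda$. By Appendix B, at fixed $\Gamma$ the capacity
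decreases strictly from a finite value $\Lambda_*(\Gamma)$ to zero as $W$ grows.
So each admissible polygon carries exactly one torus if
$\tau V'(h)<\Lambda_*(\Gamma)$, and none otherwise. There are no other
nonuniform waves.

We have taken the Whitham condition as part of the definition of a wave, and we
have not studied stability. For the hyperbolic tangent model with $h\ne\rho$, we
have not counted the roots of (\ref{root}). There can be more than one already
in genus one \cite{bifur}.

\appendix

\section{Definitions and formulas for periodic Jacobi matrices}

Let $(J\phi)_j=a_j\phi_{j+1}+b_j\phi_j+a_{j-1}\phi_{j-1}$, with $a_j>0$, real
$b_j$, and period $r$. We use the following standard facts. See Chap.~5 of
Ref.~\cite{Simon}, Chaps.~2, 7--9 and 13 of Ref.~\cite{Teschl}, and
Ref.~\cite{BGHT}.

(a) The spectra $\Sigma$ of such matrices are exactly the finite unions of
disjoint nondegenerate compact intervals whose equilibrium masses are multiples
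of $1/r$. The capacity of $\Sigma$ is the geometric mean of the $a_j$. The
equation $J\phi=\zeta\phi$ has a positive solution if and only if
$\zeta\ge\max\Sigma$. For such $\zeta$ the Floquet multipliers are
$e^{\pm rG_\Sigma(\zeta)}$, where $G_\Sigma$ is the Green function. Each
multiplier has one Floquet solution up to a factor, and it can be taken
positive. The Floquet solution at $\min\Sigma$ is also unique up to a factor.

(b) If $\Sigma$ has $g'$ gaps, the $r$-periodic matrices with spectrum $\Sigma$
form a torus of dimension $g'$. Its coordinates are the Dirichlet data at site
$0$. These consist of one point in the closure of each gap and, for an interior
point, the half line on which it is an eigenvalue.

(c) Let $\gamma_\Sigma=\ln\zeta+O(1)$ and $\psi_d=\zeta^d+O(1)$ be the Abelian
integrals of $\Sigma$ that start at $\max\Sigma$ and have zero increment over
every gap, as in Section II. Let $\AAA_d$ be half the difference of the strictly
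upper and strictly lower triangular parts of $J^d$. The Abel map identifies the
torus with $\mathbb R^{g'}/\mathbb Z^{g'}$. A shift by $j$ sites, combined with
the flow $J'=[\AAA_d,J]$ for time $s$, acts on it by
\begin{equation}
z_l(j,s)=z_l(0,0)+\frac1\pi\,{\rm Im}
\left(j\gamma_\Sigma+\frac s2\psi_d\right)\Big|_{{\rm gap}\ l}.
\end{equation}
The Floquet solutions of $J\Phi=\zeta\Phi$, $\Phi'=\AAA_d\Phi$ are multiples of
the Baker--Akhiezer functions
\begin{equation}
\Phi_j(s)=\chi_j(s)\,\theta\big({\bf z}(j,s)\pm{\bf A}(\zeta)\big)\,
e^{\pm(j\gamma_\Sigma+s\psi_d/2)} .
\label{BA}
\end{equation}
The factor $\chi_j(s)\ne0$ does not depend on $\zeta$. The vector ${\bf A}$ is
the Abel integral from $\min\Sigma$, normalized on suitably oriented cycles
around the gaps. The period matrix is $iY$ with $Y$ real and positive definite,
and
\begin{equation}
\theta({\bf z})=\sum_{\boldsymbol\nu\in\mathbb Z^{g'}}
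\exp(2\pi i\,\boldsymbol\nu\cdot{\bf z}-\pi\,\boldsymbol\nu\cdot Y\boldsymbol\nu)
\end{equation}
is positive for real ${\bf z}$. For $\zeta\ge\max\Sigma$, we integrate along the
real axis through infinity, so that ${\bf A}(\zeta)$ is real.

\section{Band sets with a given polygon}

We write $G=G_S$ and $\mu_l=\mu(B_l)$. By (\ref{komega}), the sides of
$\Gamma(S)$ have widths $\pi\mu_l$ and slopes
$c_l=\mu_l^{-1}\int_{B_l}v\,d\mu$. By (\ref{pot}), $G''\le-1/W^2$ in the gaps.
The maximum of $G$ on gap $l$ is $H_l=G(\lambda_l)>0$. Put
\begin{equation}
\kappa=\Big(\sum_{l=1}^g H_l^{-1}\Big)^{-1},\qquad\mbox{so that}\qquad
\kappa\le\min_lH_l\le g\kappa .
\end{equation}
We show that $S\mapsto(\Gamma,\kappa)$ is a diffeomorphism onto
${\cal C}_g\times(0,\infty)$, and then replace $\kappa$ by $W$.

\subsection{Concavity}

For real $c$, the polynomial $Q_c=Q-cP$ has degree $g+1$ and changes sign in
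each gap. Hence all its zeros are real, and at most one lies outside the open
gaps. They are also simple. Indeed, a multiple zero in a gap would require at
least three zeros there, counted with multiplicity, and so $g+2$ in all.

It follows that $P$ and $Q$ have no common zero, since it would be a multiple
zero of some $Q_c$. It also follows that $v$ is real only on the real axis, so
that ${\rm Im}\,v>0$ in the upper half plane. Therefore
\begin{equation}
v=E+{\rm const}-\sum_{l=1}^g\frac{s_l}{E-\lambda_l},\qquad s_l>0,
\qquad v'\ge1\ \mbox{ for real }E\ne\lambda_l .
\label{herglotz}
\end{equation}
In a gap $(e^-,e^+)$, the values of $v$ are
$(v(e^-),\infty)\cup(-\infty,v(e^+))$. Every real $c$ must be among them, so
$v(e^-)<v(e^+)$. Thus $v$ increases strictly on $S$. This gives
$c_0>c_1>\dots>c_g$, that is, $\Gamma(S)\in{\cal C}_g$. We note also that for
$v(e^-)<c<v(e^+)$, all $g+1$ zeros of $Q_c$ lie in the gaps.

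\subsection{Variations at fixed polygon}

Let a dot denote a first order variation of $e_1,\dots,e_{2g+1}$ with
$\dot k_l=\dot\omega_l=0$. Then $\dot\gamma$ and $\dot\psi$ are imaginary on the
bands and real on the rest of the axis. The functions $p=\dot\gamma\sqrt R$ and
$q=\dot\psi\sqrt R$ are therefore real on the axis, and they are bounded near
the $e_i$. By reflection and (\ref{pot}), they are polynomials of degree at most
$g+1$. The coefficient of $E^{g+1}$ in $p$ is $\alpha=-\dot\Lambda/\Lambda$.

The square root behavior of $\gamma$ and $\psi$ at the end points gives
\begin{equation}
p(e_i)=-\dot e_iP(e_i),\qquad q(e_i)=-\dot e_iQ(e_i).
\label{edge}
\end{equation}
So $pQ-qP$ vanishes at every $e_i$. Comparing leading coefficients,
\begin{equation}
pQ-qP=\alpha R .
\label{wronski}
\end{equation}

If $\alpha=0$, then $(p,q)$ is a constant multiple of $(P,Q)$, because $P$ and
$Q$ are coprime and $\deg q\le\deg Q$. By (\ref{edge}), all $\dot e_i$ then
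equal $\dot e_0=0$. There are $2g$ constraints on $2g+1$ variables, so the
variations at fixed polygon form exactly a line. We normalize $\alpha=1$.

At $E=\lambda_l$ we have $Q=-s_lP'$ and $G''=P'/\sqrt R$. Hence (\ref{wronski})
gives
\begin{equation}
\dot H_l=\frac{p}{\sqrt R}\bigg|_{\lambda_l}
=\frac{\sqrt R}{Q}\bigg|_{\lambda_l}
=-\frac1{s_lG''(\lambda_l)}>0 .
\end{equation}
Thus $\dot\kappa>0$, and $S\mapsto(\Gamma,\kappa)$ is a local diffeomorphism.

Next choose $c$ so that all zeros $E_0,\dots,E_g$ of $Q_c$ lie in the gaps,
where $R>0$. With $q_c=q-cp$ we have $pQ_c-q_cP=R$, and so
\begin{equation}
-\frac{q_c}{Q_c}={\rm const}+\sum_{j=0}^g\frac{r_j}{E-E_j},\qquad
r_j=\frac{R}{P^2v'}\bigg|_{E_j}>0 .
\end{equation}
By (\ref{edge}), this function equals $\dot e_i$ at $e_i$. Subtracting its
values at $W$ and $0$, we find
\begin{equation}
\dot W=\sum_jr_j\left(\frac1{W-E_j}+\frac1{E_j}\right)>0 .
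\label{Wdot}
\end{equation}

Finally, define $\Omega_S$ on $[0,\pi]$ by $\omega(E)=\Omega_S(k(E))$. Inside a
band, (\ref{wronski}) reads $\dot\omega k'-\dot k\omega'=1$. At fixed $k$ this
gives
\begin{equation}
\dot\Omega_S=\dot\omega-\omega'\dot k/k'=1/k'<0 .
\label{Odot}
\end{equation}

\subsection{Compactness}

Let $\Gamma$ range over a compact subset of ${\cal C}_g$. Then $\mu_l$ and
$c_{l-1}-c_l$ lie between positive constants. We write $K$ for constants that
depend only on this subset.

Choose any point $E_j$ in each gap $j$. For $E$ inside a band $B_l=[a,b]$,
\begin{equation}
\frac{\prod_{j=1}^g|E-E_j|}{\sqrt{|R(E)|}}\le\frac1{\sqrt{(E-a)(b-E)}} .
\label{arcsine}
\end{equation}
To see this, pair each other band with the adjacent gap on the side facing $E$.
The point of that gap is closer to $E$ than both ends of the band. In particular
$\mu|_{B_l}$ is dominated by the arcsine probability measure of $B_l$.

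\emph{Lower bound on the capacity.} Let $I_l$ be the convex hull of
$B_l\cup B_{l-1}$. For $c=c_{l-1}$, the polynomial $Q_c$ has one zero in each
gap and one in $B_{l-1}$. Thus (\ref{arcsine}) gives
\begin{equation}
\mu_l(c_{l-1}-c_l)=\int_{B_l}\frac{|Q_c|\,dE}{\pi\sqrt{|R|}}\le|I_l| .
\end{equation}
The average of $\ln|E-E'|$ over the arcsine measure of an interval $I$ is at
least $\ln(|I|/4)$, for every $E'$. So (\ref{pot}) implies
$|I|\le4\Lambda\exp(\max_IG)$. Taking $I=B_l$ and $I=I_l$, we obtain
\begin{equation}
|B_l|\le4\Lambda,\qquad \Lambda e^{H_l}\ge1/K .
\label{est1}
\end{equation}

\emph{Lower bounds on bands and gaps.} Since $S\subset[0,W]$, we have
$W\ge4\Lambda$. Evaluating (\ref{pot}) in a gap and on a band gives
\begin{equation}
H_l\le\ln\frac W\Lambda,\qquad \mu_l\ln\frac W{|B_l|}\le\ln\frac W\Lambda .
\label{est2}
\end{equation}
Let gap $l$ be $(e^-,e^+)$, of length $d_l$. The pairing used for
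(\ref{arcsine}) shows that
$|G'|\le d_l\,[\,|B_l||B_{l-1}|(E-e^-)(e^+-E)]^{-1/2}$ in this gap. Therefore
\begin{equation}
\pi d_l\ge H_l\sqrt{|B_l||B_{l-1}|}.
\label{est3}
\end{equation}

\emph{Upper bound on $W$.} For $B_l=[a,b]$ with $l<g$, we have
$v\ge c_{l+1}+(E-a)$ on $B_l$. Hence
$\int_{B_l}(E-a)\,d\mu\le\mu_l(c_l-c_{l+1})$. By the arcsine domination, at
least half of the mass $\mu_l$ lies at distance $\ge|B_l|/K$ from $a$. So
$|B_l|\le K$. For $l=g$ we argue in the same way from the right end.

In gap $l$, the product $v\,(H_l-G)$ is regular at $\lambda_l$, and
$\int vG'\,dE=0$ by the definition of $Q$. Integration by parts gives
\begin{equation}
H_l\,[v(e^+)-v(e^-)]=\int_{e^-}^{e^+}v'\,(H_l-G)\,dE
\ge\int_{e^-}^{e^+}\frac{(E-\lambda_l)^2}{2W^2}\,dE\ge\frac{d_l^3}{24W^2}.
\end{equation}
The bracket is less than $c_{l-1}-c_l$. So $d_l^3\le KW^2\ln(W/\Lambda)$, by
(\ref{est2}). Adding the lengths of all bands and gaps, we find
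$W\le K+K[W^2\ln(W/\Lambda)]^{1/3}$. Since $W/\Lambda\ge4$, this implies
\begin{equation}
W\le K\ln(W/\Lambda).
\label{est4}
\end{equation}

Now let $\kappa$ also range over a compact subset of $(0,\infty)$. By
(\ref{est1}), applied to the smallest $H_l$, the capacity is bounded below. By
(\ref{est4}), $W$ is bounded above. The lengths of the bands are then bounded
below by (\ref{est2}), and those of the gaps by (\ref{est3}). Thus the map
$S\mapsto(\Gamma,\kappa)$ is proper.

A proper local diffeomorphism to a connected manifold is a covering map. The
space of band sets of genus $g$ is connected. The space ${\cal C}_g$ is convex
in the coordinates $k_l$ and $c_{l-1}-c_l$, so the target is simply connected.
The map is therefore a diffeomorphism onto ${\cal C}_g\times(0,\infty)$.

\subsection{The two ends of a curve}

Fix $\Gamma$. The band sets with this polygon form a single curve, parametrized
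by $\kappa\in(0,\infty)$. Along it $W$ strictly increases, by (\ref{Wdot}), and
$\Lambda$ strictly decreases.

Let $\kappa\to\infty$ first, and put $f(E)=\ln[E/(W-E)]$. We use (\ref{pot})
together with ${\rm Re}\,\psi(0)={\rm Re}\,\psi(W)=0$ and $\int v\,d\mu=0$.
Since $f$ and $v$ both increase on $S$,
\begin{align}
W=\int fv\,d\mu
&=\frac12\iint[f(E)-f(E')][v(E)-v(E')]\,d\mu(E)\,d\mu(E')\nonumber\\
&\ge\mu_0\mu_g(c_0-c_g)\Big(\min_{B_0}f-\max_{B_g}f\Big).
\end{align}
By (\ref{est1}) and (\ref{est2}), $|B_l|/W\le4e^{-\kappa}$. The last factor thus
diverges, and $W\to\infty$. Then (\ref{est4}) shows that $\Lambda\to0$.

Define $2T_*=\lim_{\kappa\to0}W$. We have shown that each $W>2T_*$ is taken
exactly once, and $(\Gamma,W)$ are smooth coordinates by (\ref{Wdot}). A
dilation of $S$ keeps the $k_l$ and multiplies $W$ and the $\omega_l$ by the
same factor, so $T_*$ is homogeneous. The set $\{T_*<T\}$ is the image of
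$\{W<2T\}$ under the open map $S\mapsto\Gamma$, so it is open.

For the other end we need a continuity property, which was also used in Section
IV. Suppose that the end points of a sequence of band sets converge, that no
band degenerates, and that some gaps close. Let $S_*$ be the limit. \emph{Then
$k(E)$ and $\omega(E)$ converge uniformly to those of $S_*$.}

Indeed, $g$ zeros of $Q$ lie in the gaps, and the sum of all its zeros is
$\frac12\sum e_i$. So $P$ and $Q$ stay bounded. In any limit, both vanish at the
closed gaps, and these zeros cancel those of $\sqrt R$. The conditions on the
remaining gaps and at infinity pass to the limit. By uniqueness, the limits of
$P/\sqrt R$ and $Q/\sqrt R$ are those of $S_*$. The densities in (\ref{komega})
are uniformly integrable by (\ref{arcsine}), which proves the claim. It follows
also that $\Omega_S\to\Omega_{S_*}$ pointwise.

Now let $\kappa\to0$ along the curve. Then $W$ decreases and $\Lambda$
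increases, with $W\ge4\Lambda$. Hence $T_*>0$ and $\Lambda$ has a finite limit.
By (\ref{est2}), no band degenerates. A subsequence therefore converges to a
band set $S_*$ with right end $2T_*$. Its genus is less than $g$, because
$\kappa\to0$.

We finally prove by induction on the genus that
$\Omega_S(k)\le\frac W2\sin k$ for all band sets. For $g=0$ equality holds. For
$g\ge1$, (\ref{Odot}) and the induction hypothesis give
\begin{equation}
\Omega_S(k)\le\Omega_{S_*}(k)\le T_*\sin k\le\frac W2\sin k .
\end{equation}
Taking $k=k_l$ yields (\ref{Tstar}). For $g=1$ the limit $S_*$ is an interval,
so $\omega_1=\Omega_{S_*}(k_1)=T_*\sin k_1$. This completes the proof of the
parametrization.

\section{Theta function representation}

Take a wave, and let $\phi$ and $\phi^0$ of (\ref{ricc}) and (\ref{zero}) evolve
by $\phi'=\AAA\phi$. They remain Floquet solutions with the same multipliers.
Any solution of $\LL\phi=\zeta\phi$ satisfies
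\begin{equation}
(\AAA\phi)_j=\frac\zeta2(a_j\phi_{j+1}-a_{j-1}\phi_{j-1})
-\frac12(u_j-u_{j-1})\phi_j .
\end{equation}
For even $j$, put $F_j=\ln|\phi_j/\phi^0_j|$. We apply the last formula with
$\zeta=\sqrt{2T}$ and with $\zeta=0$, and use (\ref{ricc}) and (\ref{zero}).
This gives
\begin{equation}
F_j'=Tw_j,\qquad F_{j+2}-F_j=2y_{j+1}.
\end{equation}
Since $\sigma T/\tau=\eta$, the functions
\begin{equation}
x_n(t+\tau)=\xi t-n\rho+\sigma F_{-2n}(t/\tau)+{\rm const}
\label{xF}
\end{equation}
have the velocities and the headways of the wave.

Let $J$ be the restriction of $\LL^2$ to the even sites. It is an $N$-periodic
Jacobi matrix with spectrum $S$, and it follows the flow of fact (c) with $d=1$.
The sequences $\phi_{2j}$ and $\phi^0_{2j}$ are its Floquet solutions at $E=2T$
and $E=0$. In their quotient the factor $\chi_j(s)$ of (\ref{BA}) cancels. At
$E=0$ we have ${\bf A}=0$, and the exponential has modulus one. Therefore
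\begin{equation}
F_{-2n}(s)=\pm\Big(\frac s2\psi(2T)-nG_S(2T)\Big)
+\ln\frac{\theta({\bf z}\pm{\bf A}(2T))}{\theta({\bf z})}+{\rm const},\qquad
z_l=z_l(0,0)+\frac{s\omega_l-2nk_l}{2\pi},
\end{equation}
where the sign is that of $h-\rho$, and either sign may be used at $h=\rho$.

By (\ref{adm}), we may replace $k_l$ by $\omega_l=2\pi\beta_l$ in the phase. We
insert the result in (\ref{xF}), use (\ref{root}), and absorb constants into
${\bf z}_0$. This gives (\ref{theta}), with
\begin{equation}
C=\xi\pm\frac{\sigma}{2\tau}\,\psi(2T),\qquad
\boldsymbol\delta=\pm\frac12{\bf A}(2T).
\label{const}
\end{equation}

It remains to see that every ${\bf z}_0$ occurs. The matrix $J$ determines
$\phi^0$ up to a factor. It then determines $u$, through
$u_{2j}=-J_{j,j+1}\phi^0_{2j+2}/\phi^0_{2j}$ and
$u_{2j}u_{2j+1}=J_{j,j+1}^2$. So $\LL\mapsto J$ is a continuous injection
between tori of dimension $g$. Its image is closed, and it is open by invariance
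of domain. Hence the map is onto.

\end{document}
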